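# A SHORT PROOF OF CONVERGENCE FOR CLOSED-FORM LIKELIHOOD EXPANSIONS OF MULTIVARIATE DIFFUSIONS

Claude

*Autonomous unpublished manuscript*

This paper gives a short proof that Aït-Sahalia's expansions converge to the log-likelihood of a discretely sampled diffusion, uniformly in the parameter. The proof applies Itô's formula to the sum and the difference of two Gaussian functions. A further integration by parts identifies the leading term of the error. The two accompanying assertions about the approximate maximum likelihood estimator are shown to be false as originally stated, and are proved with the missing conditions supplied.

**1. Introduction.** A diffusion model describes how a state vector moves over an instant, while the data record how it has moved over a day or a week. Likelihood inference requires the transition density that links the two, and this density is seldom explicit. Aït-Sahalia proposed to replace it by a closed-form expansion, first for univariate models [1] and then for multivariate ones [2]. The multivariate method is justified by Theorem 3 of [2]. That theorem asserts that, as the sampling interval shrinks, the approximate log-likelihood approaches the true one uniformly in the parameter, and that the two maximizers approach each other.

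The argument in [2] requires that the expansion, which is computed from the forward Kolmogorov equation, also solve the backward equation up to a remainder. It integrates this remainder against the unknown density and then appeals to the tail behavior of that density. Chang and Chen [6] studied the univariate estimator further. For related multivariate expansions, error bounds have been derived from Malliavin calculus by Li [10], under uniform ellipticity by Yang, Chen and Wan [14], and from existing heat kernel estimates by Iguchi and Beskos [9] and Nguyen [12]. Pagliarani and Pascucci [13] reach degenerate equations by localizing bounds for uniformly parabolic ones. Several of these bounds are global in the state variable, which is more than the theorem needs.

I show that no prior estimate of the density is necessary. Adding a slightly wider Gaussian function to a Normal density gives a supersolution of the backward equation, and subtracting it gives a subsolution. Itô's formula places the true density between the two, and the convergence of the likelihood follows. The argument uses no growth condition and no information about the higher-order coefficients beyond their continuity. I also prove that the expansion of order $K$ has error $O_p(\Delta^{K+1})$, which covers the claim in [2] that the series is a true expansion of the log-density.

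The convergence of the likelihood and the existence of its maximizer are obtained under the hypotheses of [2]. The two assertions that compare the maximizers do not hold under those hypotheses alone. I give a counterexample to each and prove both under additional conditions.

The tools are classical, as is the existence of small-time expansions (see Azencott [3]). Freezing the coefficients at the terminal point is E. E. Levi's device, and Gaussian barriers are familiar from the maximum principle (see Friedman [8] for both). Bass and Perkins [4] use frozen Gaussian kernels as test functions in a martingale problem. Truncating a formal solution at a very high order goes back to Minakshisundaram and Pleijel [11], and pairing it with a kernel for the adjoint operator is the usual uniqueness argument for heat kernels (see Chapter 2 of Berline, Getzler and Vergne [5]). No result from these works is assumed.

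Section 2 describes the model and Section 3 the expansions. Section 4 states the convergence results, and Section 5 examines their conditions through examples. Section 6 contains the proofs and Section 7 concludes.

**2. Setup and assumptions.** Let $X$ follow

$$dX_t=\mu(X_t;\theta)\,dt+\sigma(X_t;\theta)\,dW_t \tag{1}$$

on a product of $m$ intervals with interior $\mathcal S$, where $W$ is an $m$-dimensional Brownian motion. The parameter $\theta$ lies in a compact set $\Theta\subset\mathbb R^r$ and has true value $\theta_0$. It will usually be omitted from the notation. Write $v=\sigma\sigma^T$.

ASSUMPTION 1. The functions $\mu$ and $\sigma$, and their derivatives of all orders in $x$, are continuous on $\mathcal S\times\Theta$, and $v$ is positive definite there.

ASSUMPTION 2. For each $\theta$, $X$ is a continuous Markov process with a transition density $p_X(x|x_0,\Delta)$ that is continuous in $x\in\mathcal S$. The initial state lies in $\mathcal S$ and its law does not depend on $\Delta$.

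Both assumptions are part of the setting of [2]. The second serves to define the log-likelihood

$$\ell_n(\theta,\Delta)=\sum_{i=1}^n l_X(X_{i\Delta}|X_{(i-1)\Delta},\Delta),\qquad l_X=\ln p_X. \tag{2}$$

Itô's formula will be applied only to functions with compact support in $\mathcal S$. The growth conditions of [2] and the behavior of $X$ at the boundary therefore play no role. The generator and its formal adjoint are

$$Lf=\sum_i\mu_i\partial_if+\frac12\sum_{i,j}v_{ij}\partial_i\partial_jf,\qquad L^*f=-\sum_i\partial_i(\mu_if)+\frac12\sum_{i,j}\partial_i\partial_j(v_{ij}f).$$

I say that a bound holds *near the diagonal* if, for every compact $\mathcal K\subset\mathcal S$ and every $R>0$, it holds as $\Delta\to0$, uniformly in $\theta\in\Theta$ and in

$$x_0\in\mathcal K,\qquad \|x-x_0\|\le R\Delta^{1/2}. \tag{3}$$

Given a center $a\in\mathcal S$, put $y=x-a$ and $A=v(a)^{-1}$, and let $\phi_a(t,x)$ be the $N(a,tv(a))$ density at $x$. Stochastic orders refer to $P_{\theta_0}$, with outer probability used where measurability is in doubt.

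**3. Closed-form expansions for the log-likelihood function.** Let $D_v=\frac12\ln\operatorname{Det}[v]$. The expansions of [2] are truncations of a series

$$-\frac m2\ln(2\pi\Delta)-D_v(x)+\frac{C^{(-1)}(x|x_0)}{\Delta}+\sum_{k\ge0}C^{(k)}(x|x_0)\frac{\Delta^k}{k!}, \tag{4}$$

normalized so that

$$\begin{aligned}C^{(-1)}(x|x_0)&=-\tfrac12(x-x_0)^Tv(x_0)^{-1}(x-x_0)+O(\|x-x_0\|^3),\\ C^{(0)}(x|x_0)&=O(\|x-x_0\|).\end{aligned} \tag{5}$$

To describe the coefficients, let $M$ be $L$ or $L^*$, written as $Mf=\frac12\operatorname{tr}[v\nabla^2f]+b^T\nabla f+b_0f$. For any smooth $h(t,y)$, the product rule gives

$$t(\partial_t-M)(\phi_ae^h)=\phi_ae^h\{t\partial_th+y^T\nabla h-G[h]\}, \tag{6}$$

where, with $\bar v=v(x)-v(a)$,

$$\begin{aligned}G[h]={}&\frac{y^TA\bar vAy}{2t}-\frac12\operatorname{tr}[\bar vA]-b^TAy+tb_0\\&+(tb-\bar vAy)^T\nabla h+\frac t2\nabla h^Tv\nabla h+\frac t2\operatorname{tr}[v\nabla^2h].\end{aligned} \tag{7}$$

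3.1. *The irreducible expansion.* For a general diffusion, the $C^{(k)}$ are power series in $x-x_0$. They are defined by (5) and the requirement that the exponential of (4) formally solve $\partial_\Delta p=L^*p$. The expansion of order $K\ge0$ keeps the indices $k\le K$ and, within $C^{(k)}$, the terms of degree at most $2(K+1-k)$.

3.2. *The reducible expansion.* Suppose that a smooth one-to-one map $\gamma$ has Jacobian matrix $\sigma^{-1}$. Then $Y=\gamma(X)$ has unit diffusion matrix and some drift $\mu_Y$. Form (7) for the forward operator of $Y$, with center $a=\gamma(x_0)$ and $h=\sum_{k\ge0}H_k(y)t^k$. The coefficient $G_k$ of $t^k$ in $G[h]$ involves only $H_0,\dots,H_{k-1}$, and $G_0(y)=\mu_Y(a+y)^Ty$. In this notation, the definitions (20)–(26) of [2] read

$$\begin{gathered}H_k(y)=\int_0^1G_k(uy)u^{k-1}\,du,\\ C^{(-1)}=-\tfrac12\|\gamma(x)-\gamma(x_0)\|^2,\qquad C^{(k)}=k!\,H_k(\gamma(x)-\gamma(x_0)).\end{gathered} \tag{8}$$

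The expansion of order $K$ keeps the indices $k\le K$ in (4). Its use presupposes that the segments of integration lie in $\gamma(\mathcal S)$, which is automatic near the diagonal.

3.3. *Determination of the coefficients.* Give the monomial $t^ky^i$ the *weight* $2k+|i|$, where $i$ is a multi-index. Call a formal series $h=\sum\beta_{k,i}t^ky^i$ *admissible* if all its monomials have $k\ge-1$ and positive weight.

PROPOSITION 1. (i) *Exactly one admissible series solves*

$$t\partial_th+y^T\nabla h=G[h]. \tag{9}$$

*If $G[h]_{k,i}$ denotes the coefficient of $t^ky^i$ in $G[h]$, this series is given by the recursion*

$$\beta_{k,i}=\frac{G[h]_{k,i}}{k+|i|}, \tag{10}$$

*run in order of increasing weight and, within each weight, of increasing $k$. Each $\beta_{k,i}$ is continuous in $(a,\theta)$.*

(ii) *Take $M=L^*$, $a=x_0$ and $t=\Delta$. In both the irreducible and the reducible case, the Taylor series of* (4) *in $y$ is $\ln\phi_{x_0}+h$. The coefficients of either expansion of order $K$, and their derivatives in $x$, are continuous in $(x,x_0,\theta)$.*

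In particular, the linear systems in Theorem 2 of [2] reduce to divisions by positive integers.

**4. Convergence of the log-likelihood and of its maximizer.** Let $l_X^{(K)}$ be either expansion of order $K\ge0$, and define $\ell_n^{(K)}$ by using it in (2). An *approximate MLE* $\hat\theta^{(K)}_{n,\Delta}$ is any maximizer of $\ell_n^{(K)}$ over $\Theta$. As in [2], statements about the exact MLE assume that $\ell_n$ almost surely has a unique maximizer $\hat\theta_{n,\Delta}$.

Since $\ell_n$ changes with $\Delta$, uniqueness does not prevent its maximum from flattening out as $\Delta\to0$. This is measured by

$$\Gamma_{n,\Delta}(\varepsilon)=\ell_n(\hat\theta_{n,\Delta},\Delta)-\sup\{\ell_n(\theta,\Delta):\theta\in\Theta,\ \|\theta-\hat\theta_{n,\Delta}\|\ge\varepsilon\}.$$

DEFINITION 1 (*Separation*). For a given $n$, the MLE is *separated at order* $\kappa>0$ if, for every $\varepsilon>0$, $\Delta^{-\kappa}\Gamma_{n,\Delta}(\varepsilon)\to\infty$ in probability as $\Delta\to0$.

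The standard passage from objective functions to maximizers, which [2] invokes, relies on $1/\Gamma_{n,\Delta}(\varepsilon)=O_p(1)$. That condition implies separation at every order.

THEOREM 1. *Let Assumptions 1 and 2 hold.*

(i) *For any $n$, an approximate MLE exists almost surely and, as $\Delta\to0$,*

$$e_{n,\Delta}\equiv\sup_{\theta\in\Theta}|\ell_n^{(K)}(\theta,\Delta)-\ell_n(\theta,\Delta)|=O_p(\Delta^{1/2}). \tag{11}$$

(ii) *If the MLE is separated at order $1/2$, then, as $\Delta\to0$,*

$$\hat\theta^{(K)}_{n,\Delta}-\hat\theta_{n,\Delta}=o_p(1). \tag{12}$$

(iii) *Suppose that* (12) *holds for each $n$. Let $S_{n,\Delta}$ be nonsingular $r\times r$ matrices whose inverses, for each $n$, stay bounded as $\Delta\to0$. Then some sequence $\Delta_n\to0$ satisfies, as $n\to\infty$,*

$$S_{n,\Delta_n}^{-1}(\hat\theta^{(K)}_{n,\Delta_n}-\hat\theta_{n,\Delta_n})=o_p(1). \tag{13}$$

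Theorem 3 of [2] asserts (12) without separation. It asserts (13) whenever the MLE is consistent and $S_{n,\Delta}^{-1}(\hat\theta_{n,\Delta}-\theta_0)=O_p(1)$ as $n\to\infty$. Sections 5.1 and 5.2 refute these two statements. The boundedness condition in (iii) holds for the usual normalizations $n^{1/2}$ and $(n\Delta)^{1/2}$.

The next result is not needed for Theorem 1. It shows what is gained by increasing $K$.

THEOREM 2. *Let Assumptions 1 and 2 hold, and let $\beta_{K+1,0}$ be given by* (10) *with $M=L^*$ and $a=x_0$. Near the diagonal,*

$$l_X(x|x_0,\Delta)-l_X^{(K)}(x|x_0,\Delta)=\beta_{K+1,0}\,\Delta^{K+1}+O(\Delta^{K+3/2}). \tag{14}$$

*Hence $e_{n,\Delta}=O_p(\Delta^{K+1})$, and separation at order $K+1$ suffices for* (12).

**5. Examples.** The counterexamples below satisfy the smoothness, nondegeneracy and growth assumptions of [2], and apply to both expansions.

5.1. *A unique maximizer is not enough.* Let $m=1$ and $dX_t=\theta g(X_t)\,dt+dW_t$, with $g$ and its derivatives bounded. Girsanov's theorem, with the stochastic integral removed by Itô's formula, gives the familiar representation (see Dacunha-Castelle and Florens-Zmirou [7])

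$$\frac{p_X(x|x_0,\Delta;\theta)}{p_X(x|x_0,\Delta;0)}=e^{\theta\int_{x_0}^xg}\,E\exp\Big\{-\frac\Delta2\int_0^1(\theta g'+\theta^2g^2)\big(x_0+u(x-x_0)+\Delta^{1/2}B_u\big)\,du\Big\}, \tag{15}$$

where $B$ is a standard Brownian bridge.

Given $K$, take $g=\tanh^{2K+1}$, $\Theta=\{0,1\}$, $\theta_0=0$ and $X_0=0$. At $\theta=1$, the ratio (15) is analytic in $x$, because $g$ and $g'$ are bounded and holomorphic in a strip. It tends to infinity with $x$, so its level sets are countable. Conditioning on all observations but the last shows that the MLE is almost surely unique, for every $n$ and $\Delta$.

Now let $n=1$ and $x=\Delta^{1/2}z$. We have $g(x)=x^{2K+1}+O(|x|^{2K+3})$ and $(g'+g^2)(x)=(2K+1)x^{2K}+O(x^{2K+2})$ on the whole line. Uniformly for bounded $z$, the exact log-likelihood ratio is therefore $\Delta^{K+1}\{P(z)+o(1)\}$, where

$$P(z)=\frac{z^{2K+2}}{2K+2}-\frac{2K+1}2\int_0^1E[(uz+B_u)^{2K}]\,du.$$

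By (14), the approximate log-likelihood ratio is $\Delta^{K+1}\{P(z)-c_0+o(1)\}$ for a constant $c_0$. At $z=0$ it is a polynomial in $\Delta$ of degree at most $K$, which forces $c_0=P(0)$.

Since $P(0)<0$ and $P(z)\to\infty$ as $z\to\infty$, there is a compact interval $I$ of positive length on which $P(0)<P(z)<0$. For small $\Delta$, on the event $\Delta^{-1/2}X_\Delta\in I$, the exact MLE is $0$ and the only approximate MLE is $1$. This event has a fixed positive probability, so (12) fails.

A similar difficulty arises with an interval of parameters and a random initial state. Take $\Theta=[0,1]$, $g(x)=e^{-1/x}1_{\{x>0\}}$ and any law for $X_0$ on $(-\infty,0)$. With probability tending to one, all observations are negative. By (15), $\ell_n$ is then maximized only at $0$, whereas $\ell_n^{(K)}$ is constant in $\theta$ for every $K$.

5.2. *The normalization cannot be arbitrary.* Let $dX_t=-X_t\,dt+\theta^{1/2}dW_t$, with $\Theta=[1/2,2]$ and $\theta_0=1$. Up to terms free of $\theta$, $l_X=-\frac12(\ln\theta+T/\theta)$, where

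$$T=\frac{2(x-e^{-\Delta}x_0)^2}{1-e^{-2\Delta}}=x^2-x_0^2+\frac{(x-x_0)^2}2\coth\frac\Delta2+\frac{(x+x_0)^2}2\tanh\frac\Delta2.$$

By the uniqueness in Proposition 1, both expansions replace $T$ by its Laurent series $T^{(K)}$ through $\Delta^K$. The exact and approximate MLE are the projections onto $\Theta$ of the sample means $\bar T$ and $\bar T^{(K)}$. Since $n\bar T$ is $\chi_n^2$ for every $\Delta$, the MLE is consistent at rate $n^{1/2}$ and separated at every order.

At each positive odd power, the coefficients of $\coth$ and $\tanh$ are nonzero and have the same sign. Hence, for small $\Delta$, the sign of $T-T^{(K)}$ does not depend on $(x,x_0)$, and

$$|T-T^{(K)}|\ge c\Delta^{K+2}(x^2+x_0^2)\ge c'\Delta^{K+3}T$$

for some $c,c'>0$. Along any sequence $\Delta_n\to0$, the two estimators thus differ by at least $c'\Delta_n^{K+3}/2$ with probability tending to one. The choice $S_{n,\Delta}=n^{-1/2}e^{-1/\Delta}$ meets the condition of [2] for every fixed $\Delta$, yet (13) fails along every such sequence.

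5.3. *A drift parameter.* Let $\Theta$ be an interval, let $v$ be free of $\theta$, and let $\mu=\mu_0+\theta\mu_1$ with $\mu_1(X_0)\ne0$ almost surely. By (10), $\theta$ enters the terms of weight one only through $\theta\mu_1(a)^TAy$. Theorem 2 then gives, up to terms free of $\theta$,

$$\ell_n(\theta,\Delta)=\theta U+O_p(\Delta),\qquad U=\mu_1(X_0)^Tv(X_0)^{-1}(X_{n\Delta}-X_0),$$

uniformly in $\theta$. It follows that $\Gamma_{n,\Delta}(\varepsilon)\ge\varepsilon|U|-O_p(\Delta)$. The limit law of $\Delta^{-1/2}U$ has no atom at zero, so the MLE is separated at every order above $1/2$. Thus (12) holds for all $K\ge0$, even though the likelihood becomes flat.

**6. Proofs.**

6.1. *Proof of Proposition* 1. The left-hand side of (9) multiplies $t^ky^i$ by $k+|i|$, which is positive for every admissible monomial. On the right-hand side, the first line of (7) is admissible because $\bar v$ vanishes at $y=0$. In the second line, the first term raises weights, the second adds two positive weights, and the third raises the power of $t$ without lowering the weight. None produces a power of $t$ below $-1$. So $G[h]$ is admissible, and $G[h]_{k,i}$ involves only coefficients that precede $\beta_{k,i}$. Each weight has finitely many monomials, so (10) determines $h$. By induction, $\beta_{k,i}$ is a polynomial in the entries of $A$ and the derivatives of $(\mu,v)$ at $a$. This proves (i).

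Condition (5) says precisely that the Taylor series of (4), less $\ln\phi_{x_0}$, is admissible. By (6), the forward equation for it is (9). This proves (ii) in the irreducible case.

In the reducible case, (8) gives $s^kH_k(sy)=\int_0^sG_k(uy)u^{k-1}du$. Differentiating at $s=1$ yields $kH_k+y^T\nabla H_k=G_k$, which is (9) for $Y$. Composing with $\gamma$ and multiplying by the Jacobian $e^{-D_v}$ turns the forward equation of $Y$ into that of $X$. Also, (5) holds because $H_0(0)=0$ and $(\sigma^{-1})^T\sigma^{-1}=v^{-1}$. The uniqueness in (i) now identifies the Taylor series. Finally, (8) does not depend on the additive constant in $\gamma$, so we may take $\gamma$ to be the line integral of $\sigma^{-1}$ from a fixed point. Then $\gamma$, its inverse, $\mu_Y$ and their derivatives are jointly continuous in the state and $\theta$, and the coefficients inherit this property.

6.2. *Proof of Theorem* 1. Fix $\mathcal K$, and let the center $a$ range over a compact set $\mathcal K'\subset\mathcal S$ whose interior contains $\mathcal K$. The positive constants $c$ and $C$ may change from line to line, but never depend on $a$, $\theta$ or $t,\Delta\in(0,1]$.

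Let $\delta\in(0,1]$ be less than half the distance from $\mathcal K'$ to the complement of $\mathcal S$. Let $\chi(y)\in[0,1]$ be smooth, equal to $1$ for $\|y\|\le\delta/2$ and to $0$ for $\|y\|\ge\delta$. A *kernel* is a function $w_a(t,x)$, continuous in $(a,t,x)$ along with its derivatives in $(t,x)$, that vanishes for $\|y\|\ge\delta$ and satisfies

$$|w_a(t,x)-\phi_a(t,x)|\le Ct^{(1-m)/2}e^{-c\|y\|^2/t}. \tag{16}$$

For example, $\chi\phi_a$ is a kernel, since $1-\chi\le2\|y\|/\delta$.

LEMMA 1. *Suppose that a kernel satisfies $(\partial_t-L)w_a\ge-\eta$ for all $a$, $x$ and $t\le\Delta$, where $\eta\ge0$ is a constant. Then, for $x_0\in\mathcal S$ and $a$ in the interior of $\mathcal K'$,*

$$p_X(a|x_0,\Delta)\le w_a(\Delta,x_0)+\eta\Delta.$$

*If instead $(\partial_t-L)w_a\le\eta$, then $p_X(a|x_0,\Delta)\ge w_a(\Delta,x_0)-\eta\Delta$.*

PROOF. Let $f$ be a continuous probability density supported in $\mathcal K'$, and put $u(t,x)=\int f(a)w_a(t,x)\,da$. By (16), the substitution $a=x-t^{1/2}z$ and dominated convergence, $u$ is bounded and $u(t,x)\to f(x')$ as $(t,x)\to(0,x')$. Moreover, $u(t,\cdot)$ is supported in a fixed compact subset of $\mathcal S$, and $(\partial_t-L)u\ge-\eta$. For the process with parameter $\theta$ started at $x_0$, Itô's formula gives

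$$E[u(\Delta-s,X_s)]\le u(\Delta,x_0)+\eta s,\qquad s<\Delta.$$

Letting $s\uparrow\Delta$, we obtain

$$\int f(a)p_X(a|x_0,\Delta)\,da\le\int f(a)w_a(\Delta,x_0)\,da+\eta\Delta.$$

Now let $f$ concentrate at a point. The second claim follows by reversing the inequalities. □

To construct the two barriers, put $Q=y^TAy/t$ and $\psi_a=t^{(\alpha-m)/2}e^{-\lambda Q/2}$. For $\|y\|\le\delta$, the drift is bounded and $v(x)=v(a)+O(\|y\|)$, so direct differentiation gives

$$2t(\partial_t-L)\psi_a=\big\{\alpha-(1-\lambda)m+\lambda(1-\lambda)Q+O(\|y\|(1+Q))\big\}\psi_a. \tag{17}$$

When $\alpha=0$ and $\lambda=1$, $\psi_a$ is a multiple of $\phi_a$, and (17) shows that

$$t|(\partial_t-L)\phi_a|\le C(1+Q)\|y\|\phi_a.$$

From now on, take $\alpha=1$ and $\lambda=1-1/(2m)$. The explicit terms in (17) then sum to $\frac12+\lambda(1-\lambda)Q$. If $\delta$ is small enough, they dominate the remainder, and

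$$t(\partial_t-L)\psi_a\ge c(1+Q)\psi_a.$$

Also $\|y\|\phi_a\le C\psi_a$, because $Q^{1/2}e^{-(1-\lambda)Q/2}$ is bounded. For a large enough constant $C_1$, therefore,

$$(\partial_t-L)(\phi_a-C_1\psi_a)\le0\le(\partial_t-L)(\phi_a+C_1\psi_a),\qquad\|y\|\le\delta.$$

The functions $\chi(\phi_a\pm C_1\psi_a)$ are kernels. The derivatives of $\chi$ contribute only where $\|y\|\ge\delta/2$, and there $\phi_a$, $\psi_a$ and their gradients are bounded. Lemma 1 thus applies to both kernels with $\eta=C$, and gives

$$|p_X(a|x_0,\Delta)-\phi_a(\Delta,x_0)|\le C_1\psi_a(\Delta,x_0)+C\Delta\le C\Delta^{(1-m)/2}.$$

Take $a=x$. Near the diagonal, $\phi_x(\Delta,x_0)\ge c\Delta^{-m/2}$ and $v(x)-v(x_0)=O(\Delta^{1/2})$, so

$$l_X(x|x_0,\Delta)=\ln\phi_{x_0}(\Delta,x)+O(\Delta^{1/2}). \tag{18}$$

By (5) and the continuity in Proposition 1(ii), $l_X^{(K)}$ also satisfies (18). Hence $l_X^{(K)}-l_X=O(\Delta^{1/2})$ near the diagonal.

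It remains to insert the data. By (18), the law of $t^{-1/2}(X_t-X_0)$ given $X_0$ tends to $N(0,v(X_0))$. So $X_{i\Delta}-X_0=O_p(\Delta^{1/2})$ for each $i\le n$. For suitable $\mathcal K$ and $R$ and all small $\Delta$, the $n$ observed pairs then lie in (3) with probability as close to one as we wish. This region does not depend on $\theta$, and (11) follows.

Almost surely, all observations lie in $\mathcal S$. Then $\ell_n^{(K)}$ is continuous on the compact set $\Theta$ and attains its maximum. The lexicographically smallest maximizer is a measurable choice. This completes (i).

Any approximate MLE satisfies $\ell_n(\hat\theta_{n,\Delta},\Delta)-\ell_n(\hat\theta^{(K)}_{n,\Delta},\Delta)\le2e_{n,\Delta}$. Consequently,

$$\Pr\big(\|\hat\theta^{(K)}_{n,\Delta}-\hat\theta_{n,\Delta}\|\ge\varepsilon\big)\le\Pr\big(\Gamma_{n,\Delta}(\varepsilon)\le2e_{n,\Delta}\big), \tag{19}$$

which proves (ii). Under the conditions of (iii), $S^{-1}_{n,\Delta}(\hat\theta^{(K)}_{n,\Delta}-\hat\theta_{n,\Delta})=o_p(1)$ as $\Delta\to0$, for each $n$. Choose $\Delta_n\le1/n$ so that its norm exceeds $1/n$ with probability at most $1/n$. This gives (13).

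6.3. *Proof of Theorem* 2. Fix an integer $N\ge\max(m+1,2K+2)$. For $M=L$ or $L^*$, let $h_N$ be the sum of the terms of weight at most $N$ in the solution of (9), and put

$$F_N=t\partial_th_N+y^T\nabla h_N-G[h_N].$$

The polynomial $th_N$ has only terms of weight at least $3$. The function $F_N$ is a finite sum of terms $t^kf_k(y)$, with $k\ge-1$ and $f_k$ smooth. By (10), its Taylor series has no term of weight $N$ or less, so $f_k=O(\|y\|^{N+1-2k})$ whenever this exponent is positive. With $\zeta=\|y\|/t^{1/2}$, it follows that

$$|h_N|\le Ct^{1/2}(1+\zeta)^3,\qquad|F_N|\le Ct^{(N+1)/2}(1+\zeta)^{N+3} \tag{20}$$

for $\|y\|\le\delta$, where $C$ does not depend on $\delta$. In particular, $|h_N|\le C(1+\delta\zeta^2)$. We can therefore fix $\delta$ so small that $\phi_ae^{|h_N|}\le Ct^{-m/2}e^{-c\zeta^2}$ for $\|y\|\le\delta$.

This bound, (20) and the inequality $|e^h-1|\le|h|e^{|h|}$ show that $\chi\phi_ae^{h_N}$ is a kernel. By (6) and (20), it satisfies

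$$|(\partial_t-M)(\chi\phi_ae^{h_N})|\le Ct^{(N-1-m)/2}\le C\Delta^{(N-1-m)/2}\equiv\eta,\qquad t\le\Delta. \tag{21}$$

Here the terms containing derivatives of $\chi$ are absorbed, since they are exponentially small in $1/t$. Denote this kernel by $w$ when $M=L$ and by $w^*$ when $M=L^*$.

Let $x$ and $x_0$ be interior to $\mathcal K'$. Lemma 1 gives

$$|p_X(x|x_0,\Delta)-w_x(\Delta,x_0)|\le\eta\Delta. \tag{22}$$

To pass from $w$ to $w^*$, consider

$$J(s)=\int w^*_{x_0}(s,\xi)\,w_x(\Delta-s,\xi)\,d\xi,\qquad0<s<\Delta.$$

By (16), each kernel at time $t$ is within $O(t^{1/2})$ in $L^1$ of a Normal density that concentrates at its center. Hence the $L^1$ norms are bounded, and

$$J(0+)=w_x(\Delta,x_0),\qquad J(\Delta-)=w^*_{x_0}(\Delta,x).$$

Both factors have compact support in $\mathcal S$, so integration by parts and (21) yield

$$|J'(s)|=\Big|\int\big\{w_x\,(\partial_t-L^*)w^*_{x_0}-w^*_{x_0}\,(\partial_t-L)w_x\big\}\,d\xi\Big|\le C\eta.$$

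Integrating over $s$ and using (22), we find

$$|p_X(x|x_0,\Delta)-w^*_{x_0}(\Delta,x)|\le C\Delta^{(N+1-m)/2}.$$

Near the diagonal, $\chi=1$ and $w^*_{x_0}(\Delta,x)\ge c\Delta^{-m/2}$. Taking logarithms, with $h$ now the series for $L^*$,

$$l_X(x|x_0,\Delta)=\ln\phi_{x_0}(\Delta,x)+h_N(\Delta,x-x_0)+O(\Delta^{(N+1)/2}). \tag{23}$$

A monomial of weight $j$ is $O(\Delta^{j/2})$ near the diagonal. Every monomial of weight at most $2K+2$, other than $t^{K+1}$, has $k\le K$ and $|i|\le2(K+1-k)$, so both expansions retain it. Proposition 1(ii) and Taylor's formula therefore give

$$l_X^{(K)}=\ln\phi_{x_0}+h_{2K+2}-\beta_{K+1,0}\Delta^{K+1}+O(\Delta^{K+3/2}).$$

Subtracting this from (23) proves (14). Inserting the data as in Section 6.2 gives $e_{n,\Delta}=O_p(\Delta^{K+1})$, and (19) gives the last assertion.

**7. Conclusions.** The convergence of closed-form likelihood expansions is a local property of the model, and it can be verified by comparing the transition density with two explicit functions. The same comparison, applied to a truncated formal solution, gives the error at every order. Models whose coefficients degenerate at the boundary, such as square root processes, require no separate treatment. To carry these conclusions over to the estimator, one needs in addition that the likelihood discriminate between parameter values by more than the error of the expansion.
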